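\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\cone}{\R^3/\{\pm1\}}

\title[Energy minimizing maps]{Energy minimizing maps realizing the $3$-dimensional collapsing of the $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
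We consider an arbitrary sequence of hyper-K\"ahler metrics on the $K3$ surface collapsing to a flat orbifold $T^3/\{\pm1\}$. We prove that the convergence is realized by continuous maps which minimize the Dirichlet energy in their homotopy classes. For suitable flat metrics on the target, the ratio of the minimum to Hattori's homotopy invariant is $1+O(v^3)$, where $v$ is the volume. For Foscolo's families we also prove a lower bound of the same order, so the exponent $3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Hyper-K\"ahler metrics of fixed diameter on the $K3$ surface $X$ can collapse to spaces of dimension $1$, $2$ or $3$. Examples were given by Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}, by Gross and Wilson \cite{GW}, and by Foscolo \cite{Fos}, respectively. Sun and Zhang \cite{SZ} showed that every $3$-dimensional limit is the orbifold
\[
Y:=\T/\{\pm1\},\qquad \T:=\R^3/\Z^3,
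\]
with a flat metric $g_\T$. Ouyang and Tian \cite{OT} determined the limits from the periods, as conjectured by Odaka and Oshima \cite{OO}.

One may ask whether the convergence is realized by distinguished maps. When the limit has dimension $2$, the surfaces carry elliptic fibrations \cite{GW,OT}, and these minimize the Dirichlet energy in their homotopy classes by a theorem of Lichnerowicz \cite{Lic}. In dimension $3$ the question was taken up by Hattori \cite{Hat}. Let $\bo=(\omega_1,\omega_2,\omega_3)$ be a hyper-K\"ahler triple on $X$. Let $\bt=(\theta_1,\theta_2,\theta_3)$ be a parallel coframe on $\T$, and give $Y$ the metric $g_{\bt}=\sum\theta_i^2$. For a smooth map $f\colon X\to Y$ put
\[
\E(f):=\int_X|df|^2,\qquad
\I([f]):=\sum_{i=1}^3\int_X\omega_i\wedge f^*(\theta_j\wedge\theta_k).
\]
Here and below $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Hattori showed that $\I$ is a homotopy invariant and that $\E\ge\I$. For Foscolo's families $g_\varepsilon$, whose volume is of order $\varepsilon$, he obtained approximation maps $F_\varepsilon$ with
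\[
\E(F_\varepsilon)/\I([F_\varepsilon])=1+O(\varepsilon^{11/10});
\]
see \cite[Theorems 1.1 and 6.8]{Hat}. His proof relies on the gluing construction of the metrics.

In this paper we treat every sequence collapsing to $Y$, prove that energy minimizers exist, and find the optimal rate.

\begin{thm}\label{main}
Let $\bo_n$ be hyper-K\"ahler triples on $X$ whose metrics $g_n$ converge to $(Y,g_\T)$ in the Gromov--Hausdorff sense, with approximation maps $\psi_n\colon X\to Y$. Put $v_n:=\vol_{g_n}(X)$. Then there are parallel coframes $\bt_n$ with $g_{\bt_n}\to g_\T$, and smooth maps $F_n\colon X\to Y$ with $\sup d(F_n,\psi_n)\to0$, which have the following properties.

Let $\Lambda_n$ be any $3\times3$ matrices converging to the identity, and let $\epsilon_n$ be the norm of the trace-free part of $\Lambda_n$. Define $\E_n$ and $\I_n$ by $\bo_n$ and $\Lambda_n\bt_n$. Then for some $C>0$ and all large $n$:
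\begin{itemize}
\item[(i)] $\I_n([F_n])=(3+o(1))v_n$ and
\[
\E_n(F_n)/\I_n([F_n])\le 1+C(v_n^3+\epsilon_n^2).
\]
\item[(ii)] The infimum of $\E_n$ on $[F_n]$ is attained by a continuous $W^{1,2}$ map $f_n$ homotopic to $F_n$. It is smooth and harmonic outside the preimage of the singular points of $Y$, and $\sup d(f_n,\psi_n)\to0$.
\item[(iii)] $\E_n(f_n)>\I_n([F_n])$. If $v_n^2\max|\Rm_{g_n}|$ is bounded, then
\[
\E_n(f_n)/\I_n([F_n])\ge 1+C^{-1}(v_n^3+\epsilon_n^2).
\]
\end{itemize}
\end{thm}

If $\Lambda_n$ is the identity, the ratio is $1+O(v_n^3)$. We may also choose $\Lambda_n$ so that the target metric is exactly $g_\T$, and the ratio still tends to $1$. The curvature assumption in (iii) cannot be dropped (Remark \ref{kummer}), but Foscolo's families satisfy it.

\begin{cor}\label{cor fos}
Let $g_\varepsilon$ be one of Foscolo's families, and let $\I_\varepsilon$ and $[F_\varepsilon]$ be as in \cite[Theorem 1.1]{Hat}. For the fixed target metric $g_\T$, some $C>0$ and all small $\varepsilon$, we have
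\[
1+C^{-1}\varepsilon^3\le\frac{\inf_{f\in[F_\varepsilon]}\E(f)}{\I_\varepsilon([F_\varepsilon])}\le1+C\varepsilon^3 .
\]
The infimum is attained by a continuous $W^{1,2}$ map.
\end{cor}

The map $F_n$ assigns to a point the three symplectic actions of the shortest geodesic loop based there. Short loops and their holonomy were used by Minerbe \cite{Min} and by Chen and Chen \cite{CC} to study the ends of gravitational instantons. The coframe $\bt_n$ is given by the periods of $\bo_n$ on three tori, which also appear in \cite{OT}. Our main geometric input is the local structure theory of \cite{SZ}.

The paper is arranged as follows. Section \ref{s2} collects basic facts on the energy. In Section \ref{s3} we show that the shortest loops have almost constant length down to the scale $v_n$. We construct $F_n$ in Section \ref{s4} and $f_n$ in Section \ref{s5}. In Section \ref{s6} we prove the lower bound and complete the proofs of Theorem \ref{main} and Corollary \ref{cor fos}.

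\section{Hyper-K\"ahler triples and the energy}\label{s2}
\subsection{The calibration identity}
A hyper-K\"ahler triple consists of closed $2$-forms which at each point can be written as $\omega_i=e^0\wedge e^i+e^j\wedge e^k$ in an orthonormal coframe. For $b\in\R^3\setminus\{0\}$, let $I_b$ be the complex structure with K\"ahler form $\sum b_i\omega_i/|b|$.

On triples $a=(a_1,a_2,a_3)$ of covectors, let $P$ be the orthogonal projection whose kernel consists of the triples $\iota_W\bo$, where $W$ is a tangent vector. The computation in \cite[Section 5.1]{Hat} says that
\begin{equation}\label{cal}
|a|^2\vol-\sum_i\omega_i\wedge a_j\wedge a_k=\tfrac32|Pa|^2\vol .
\end{equation}
If $a=\iota_W\bo$, we may take $e_0$ parallel to $W$, and then $a_i=|W|e^i$. This gives the next lemma.

\begin{lem}\label{alg}
Let $a=\iota_W\bo$. Then $\omega_l\wedge a_j\wedge a_k=\delta_{li}|W|^2\vol$. The form $\sum_ib_i\,a_j\wedge a_k$ is a nonnegative $(1,1)$-form for $I_b$, of trace $|b||W|^2$. If $\nu\in\C^3$ and $\nu\cdot\nu=0$, then $\nu\cdot a$ has type $(1,0)$ for some $I_b$ depending only on $\nu$.
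\end{lem}

\subsection{Maps to $Y$}
Let $Q\subset Y$ be the set of the eight singular points, which we call vertices. As in \cite{Hat}, a map to $Y$ is smooth if it locally lifts to a smooth map to $\T$.

We also use a contractible space $\hat Y$ containing $Y=Y\times\{0\}$. It is obtained from $Y\times[0,2]$ by collapsing $Y\times\{2\}$ to a point, and it has the metric $ds^2+\min\{1,2-s\}^2g_{\bt}$. It is bi-Lipschitz to the simplicial cone over a triangulation of $Y$, which we realize in some $\R^m$. A compact contractible polyhedron is a piecewise linear retract of a cube containing it. Hence there is a Lipschitz retraction $\mathcal R\colon\R^m\to\hat Y$. In particular, $Y$ is a Lipschitz retract of a neighborhood in $\R^m$.

We define $W^{1,2}$ maps to $Y$ and $\hat Y$ by this embedding. The density $|df|^2$ is computed with the intrinsic metric, and it is zero on the preimage of a vertex. For a map to $Y$, the triple $f^*\bt$ is defined almost everywhere up to sign, and we put
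\[
\D(f):=\tfrac32\int_X|Pf^*\bt|^2 .
\]
Both $\E$ and $\D$ are lower semicontinuous under weak $W^{1,2}$ convergence, as one sees with a partition of unity on $Y\setminus Q$. The same holds for the energy of maps to $\hat Y$. For smooth $f\colon X\to Y$, \eqref{cal} gives
\begin{equation}\label{EID}
\E(f)=\I([f])+\D(f).
\end{equation}

\begin{lem}\label{dense}
Smooth maps $X\to Y$ which are continuously homotopic are smoothly homotopic. Moreover, there is $a_0>0$, depending only on $Y$, with the following property. If $F$ is smooth, $f\in W^{1,2}(X,Y)$ and $d(f,F)\le a_0$ almost everywhere, then $f$ is an $L^2$ limit of smooth maps in $[F]$ whose energies tend to $\E(f)$. In particular, $\D(f)\le\E(f)-\I([F])$.
\end{lem}
\begin{proof}
Let $\kappa_\delta\colon Y\to Y$ be uniformly Lipschitz smooth radial maps which collapse $B(Q,\delta)$ to $Q$ and equal the identity outside $B(Q,2\delta)$. They are smoothly homotopic to the identity. Given a continuous map to $Y$, mollify it on the preimage of $Y\setminus B(Q,\delta/2)$ and then compose with $\kappa_\delta$. The result is smooth. Applied to a homotopy, this proves the first assertion. Applied to a Lipschitz map, it gives an approximation both uniformly and in energy.

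Now regard $h=f-F$ as an $\R^m$-valued function. Lipschitz truncation gives $l$-Lipschitz functions $h_l$ with $|h_l|\le Ca_0$ and $l^2\vol\{h_l\ne h\}\to0$. Retracting $F+h_l$ to $Y$, we get Lipschitz maps homotopic to $F$ which converge to $f$ in $L^2$ and in energy. We smooth them as above.
\end{proof}

Thus the infimum of $\E$ on a homotopy class is the same for smooth maps and for continuous $W^{1,2}$ maps.

\section{Collapsing hyper-K\"ahler metrics at all scales}\label{s3}
Let $g_n$ be as in Theorem \ref{main}. Constants are independent of $n$, and $a\asymp b$ means $C^{-1}a\le b\le Ca$.

\subsection{Rescaled limits}
By \cite[Theorem 0.8]{CT}, there is a small $\epsilon_*>0$ such that $\int_{B(x,r)}|\Rm|^2\le\epsilon_*$ implies $|\Rm|\le Cr^{-2}$ on $B(x,r/2)$. Let $s(x)$ be the largest such $r$. Choose disjoint balls $B(p,s(p))$ one after another, each with the smallest possible radius. Since $\int_X|\Rm|^2$ is a topological constant, the process stops after at most $N$ steps, with $N$ universal. Let $S_n$ be the set of centers and put $\rho:=d(\cdot,S_n)$. Every ball $B(x,s(x))$ meets a chosen ball of radius at most $s(x)$. Hence $\rho\le2s$ and
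\begin{equation}\label{quad}
|\Rm|\le C\rho^{-2}.
\end{equation}

We use the following results of Sun and Zhang. Part (ii) requires the $L^2$ bound on the curvature, and (iii) is based on \cite{CFG}.

\begin{thm}[{\cite[Sections 3.1 and 4.1, Theorem 3.25]{SZ}}]\label{SZthm}
Suppose that $(X,r_n^{-2}g_n,x_n)$ converges in the pointed measured sense to a space $Z$ of essential dimension $3$, and that $S_n$ converges to $S\subset Z$.
\begin{itemize}
\item[(i)] Around a point of $Z\setminus S$, the universal covers of small balls in $X$ converge smoothly and equivariantly to a hyper-K\"ahler manifold. The limit group has dimension one, acts freely and properly, and preserves the triple. Thus the limit is given by the Gibbons--Hawking ansatz with a positive harmonic function $V$. The metric of $Z\setminus S$ is $Vg^\flat$ with $g^\flat$ flat, and $V$ can be normalized so that the limit measure has density $V^{-1/2}$.
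\item[(ii)] Near a point of $S$, the metric $g^\flat$ is that of a punctured neighborhood of the origin in $\R^3$ or $\cone$, and $V$ extends smoothly in the orbifold sense.
\item[(iii)] Over a compact smooth domain $K\subset Z\setminus S$ there are circle bundles $\pi_n\colon U_n\to K$, with $U_n\subset X$, which realize the convergence. They are almost Riemannian submersions, and $\nabla^2\pi_n$ is bounded.
\end{itemize}
\end{thm}

We call the covers in (i) the \emph{local covers}. The function $V$ is positive and harmonic on all of $Z$, which is a complete limit of manifolds with nonnegative Ricci curvature. By the scale invariant Harnack inequality, $V$ is constant. Therefore $Z$ is a complete flat orbifold, whose singular points lie in $S$ and are modeled on $\cone$. The local covers converge to flat metrics, and near the base point the limit group consists of the translations along a unit vector $e$.

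Put $\beta_n(r):=\max_x r^{-4}\vol B(x,r)$. This is continuous and nonincreasing in $r$. A bounded sequence $r_n>0$ is a \emph{collapsing scale} if $\beta_n(r_n)\to0$. Constant sequences are collapsing scales, since $v_n\to0$. So are constant multiples of a collapsing scale, and larger bounded sequences. Limits at collapsing scales have dimension at most $3$ by \cite{CCo}.

If a statement holds along a subsequence of every collapsing scale, then it holds with uniform constants whenever $1/n$ and $\beta_n(r)$ are small. We use this argument by contradiction without further comment.

\begin{prop}\label{limits}
If $r_n\to0$ is a collapsing scale, then every limit of $(X,r_n^{-2}g_n,x_n)$ is $\R^3$ or $\cone$.
\end{prop}
\begin{proof}
Let $\mathcal M$ be the compact family formed by these two spaces with all base points. The essential dimension is lower semicontinuous \cite[Theorem 1.5]{Kit}. Hence, for small $\delta$, every limit of $4$-manifolds with nonnegative Ricci curvature which lies within pointed Gromov--Hausdorff distance $\delta$ of $\mathcal M$ has dimension at least $3$.

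Let $d_n(t)$ be the distance from $(X,t^{-2}g_n,x_n)$ to $\mathcal M$, and suppose that $d_n(r_n)>\delta$ along a subsequence. Fix $t_0$ such that $(Y,t^{-2}g_\T,y)$ is within $\delta/2$ of $\mathcal M$ for all $y$ and all $t\le t_0$. Let $t_n$ be the largest $t\in[r_n,t_0]$ with $d_n(t)\ge\delta$. Then $t_n\to0$ is a collapsing scale. A limit $Z$ at this scale has distance exactly $\delta$ from $\mathcal M$, and its asymptotic cone has distance at most $\delta$. So both have dimension $3$. It follows that $Z=\R^3/G$ for a discrete group $G$ of isometries, and that $G$ is finite. Then $G$ has a fixed point, so it is trivial or $\{\pm1\}$. Thus $Z\in\mathcal M$, a contradiction.
\end{proof}

We call $r$ a \emph{gap} if no two points of $S_n$ have distance in $(r,10r]$. Put $L:=2\cdot10^{N^2}$. Every interval $[2s,Ls]$ contains a gap. For a gap $r$, the set $S_n$ splits into clusters of diameter at most $r$. If we choose one point $p$ in each cluster, the balls $B(p,4r)$ are disjoint, and $\rho\ge r$ outside the balls $B(p,2r)$.

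\begin{lem}\label{paths}
There are $A\ge L$ and a small $r_*>0$ such that the following hold whenever $p\in S_n$, $r$ is a gap, and $1/n$, $r$, $\beta_n(r)$ are at most $r_*$.
\begin{itemize}
\item[(i)] Any two points of $B(p,5r)\cap\{\rho\ge r/L\}$ are joined in $\{\rho\ge r/A\}$ by a path of length at most $Ar$.
\item[(ii)] Any path in $\overline B(p,3r)\cap\{\rho\ge r/L\}$ with endpoints at distance $3r$ from $p$ is homotopic in $\{\rho\ge r/A\}$, with endpoints fixed, to a path in $\{2r<d(p,\cdot)<4r\}$.
\end{itemize}
\end{lem}
\begin{proof}
Take a limit $(Z,p)$ as in Proposition \ref{limits}. Put $K=\overline B(p,6)\setminus B(S,\delta)$ with $\delta$ small, and $\Sigma=\{5/2\le d(p,\cdot)\le7/2\}$. Both sets are connected. If $Z$ has no vertex in $\overline B(p,6)$, then $K$ is simply connected. Otherwise the vertex is within distance $1$ of $p$, the preimage of $K$ in $\R^3$ is simply connected, and the preimage of $\Sigma$ is connected. In both cases $\pi_1(\Sigma)\to\pi_1(K)$ is onto. Now lift paths and homotopies through the circle bundles $\pi_n$.
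\end{proof}

The next lemma makes the curvature summable over dyadic scales. The use of a refined Kato inequality for this purpose goes back to \cite{BKN}.

\begin{lem}\label{decay}
Let $t_n$ be a collapsing scale and put $w_n(s):=s^{1/2}+(t_n/s)^{1/2}$. Then $\rho^2|\Rm|\le o(1)\,w_n(\rho)$ uniformly on $\{\rho\ge t_n\}$.
\end{lem}
\begin{proof}
Let $x_n$ maximize $\rho^2|\Rm|/w_n(\rho)$ on this set, and put $r_n=\rho(x_n)$. Suppose that the maximum stays away from zero along a subsequence. Since the limits are flat, $r_n^2|\Rm|(x_n)\to0$. Hence $r_n\to0$ and $t_n/r_n\to0$. After rescaling by $r_n^{-1}$, the tensor $T_n=\Rm/|\Rm|(x_n)$ satisfies
\[
\Delta T_n=\Rm*T_n,\qquad |T_n|\le\max\{\rho^{-3/2},\rho^{-5/2}\}\quad\text{on }\{\rho\ge t_n/r_n\}.
\]
So it subconverges smoothly on the local covers. Thus $|T_n|^{1/3}$ converges to a continuous function $u$ on $Z\setminus S$ which equals $1$ at the base point.

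The curvature is the anti-self-dual Weyl tensor of an Einstein metric, so $|\nabla\Rm|^2\ge\frac53|\nabla|\Rm||^2$; see \cite{GL}. This gives $\Delta|\Rm|^{1/3}\ge-C|\Rm|^{4/3}$ where $\Rm\ne0$. Hence the lift of $u$ to $\R^3$ is subharmonic outside a finite set $\tilde S$. It tends to $0$ at infinity and is $O(|x-p|^{-5/6})$ near each $p\in\tilde S$. By the maximum principle, $u\le\delta+\delta\sum_{p\in\tilde S}|x-p|^{-1}$ for all $\delta>0$. Thus $u=0$, a contradiction.
\end{proof}

\subsection{Shortest geodesic loops}
Let $c_x\colon[0,1]\to X$ be a shortest nontrivial geodesic loop at $x$. Denote its length by $\ell(x)$ and its holonomy by $H_x$.

\begin{lem}\label{loops}
Suppose that $r_n=\rho(x_n)$ is a collapsing scale, and write $\ell=\ell(x_n)$. Then $\ell/r_n\to0$ and $|H_{x_n}-1|=o(\ell/r_n)$. For large $n$, the loop $c_{x_n}$ and its reverse are the only nontrivial geodesic loops at $x_n$ of length at most $3\ell/2$. Moreover, $\vol B(x_n,r)\asymp\ell r^3$ for $\ell\le r\le r_n$.
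\end{lem}
\begin{proof}
Rescale so that $r_n=1$. On a fixed small ball of the local cover, use coordinates in which the metrics converge smoothly to the Euclidean one. Short loops correspond to deck transformations with small displacement. The limit group is not discrete, so $\ell\to0$.

Let $\gamma_n\ne1$ be deck transformations which move the base point by a small distance $d_n$. We claim that
\begin{equation}\label{deck}
\gamma_n={\rm id}+d_n(\pm e+o(1))\quad\text{in }C^1 .
\end{equation}
If $d_n$ stays away from $0$, this is the equivariant convergence. If $d_n\to0$, then $\gamma_n\to{\rm id}$ because the limit action is free. Let $\delta_n$ be the norm of the $1$-jet of $\gamma_n-{\rm id}$ at the base point. An isometry depends smoothly on its $1$-jet through the exponential map. Hence $(\gamma_n-{\rm id})/\delta_n$ subconverges in $C^1$ to a nonzero Killing field. Its flow is a limit of powers of $\gamma_n$, so it is a multiple of $e$. This proves \eqref{deck}.

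Let $\gamma_n$ correspond to $c_{x_n}$. The Christoffel symbols tend to zero, so \eqref{deck} gives $|H_{x_n}-1|=o(\ell)$. If $\gamma_n'$ has displacement at most $3\ell/2$ and the same sign in \eqref{deck}, then $\gamma_n^{-1}\gamma_n'$ has displacement less than $\ell$ and is trivial. Finally, inside a small ball, a slab orthogonal to $e$ of width $(1-o(1))\ell$ projects injectively to $X$, and one of width $(1+o(1))\ell$ meets every nearby orbit. Together with the Bishop--Gromov inequality, this gives the volume estimate.
\end{proof}

Where the lemma applies, $c_x$ depends smoothly on $x$ once we choose an orientation locally. For $\xi\in T_xX$, let $J_\xi$ be the corresponding variation field along $c_x$. We define a triple of $1$-forms, up to sign, by
\[
\ba(\xi):=\int_0^1\bo(\dot c_x,J_\xi)\,dt .
\]
If $\bo=d\boldsymbol\lambda$ on an open set containing the loops, then $\ba=-d\int_{c_x}\boldsymbol\lambda$. This applies to the solid tori $\pi_n^{-1}(\text{ball})$, on which the loops are oriented by $e$. So $\ba$ is closed, and it is exact on these solid tori.

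\begin{lem}\label{var}
Put $K_x:=\max_{c_x}|\Rm|$ and $W:=\frac12(\dot c_x(0)+\dot c_x(1))$. Then
\[
|d\ell|\le|H-1|,\qquad|\nabla H|\le C\ell K_x,\qquad|\ba-\iota_W\bo|\le C\ell^3K_x .
\]
\end{lem}
\begin{proof}
The first variation formula gives $d\ell(\xi)=\ell^{-1}\langle\dot c_x(1)-\dot c_x(0),\xi\rangle$, and $\dot c_x(1)=H\dot c_x(0)$. The field $J_\xi$ is a Jacobi field with $J_\xi(0)=J_\xi(1)=\xi$, and $\ell^2K_x$ is small. So in a parallel frame along $c_x$,
\[
J_\xi(t)=(1-t)\xi+tH^{-1}\xi+O(\ell^2K_x|\xi|).
\]
The derivative $\nabla_\xi H$ is an integral of parallel transports of $\Rm(\dot c_x,J_\xi)$, which gives the second estimate. Since $\bo$ is parallel, it is preserved by $H$. Therefore, up to $O(\ell^3K_x|\xi|)$,
\[
\ba(\xi)=\tfrac12\bo(\dot c_x(0),\xi+H^{-1}\xi)=\bo(W,\xi).\qedhere
\]
\end{proof}

Choose $o_n\in X$ maximizing $\rho$, and put $\ell_n:=\ell(o_n)$. The numbers $\rho(o_n)$ stay away from zero, and we may assume that $\rho(o_n)>10r_*$.

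\begin{prop}\label{length}
For every collapsing scale $t_n$, we have $\ell/\ell_n\to1$ uniformly on $\{\rho\ge t_n\}$.
\end{prop}
\begin{proof}
Put $h:=|H-1|/\ell$. By Lemmas \ref{loops} and \ref{var}, on $\{\rho\ge t_n/A\}$ we have
\[
\rho h=o(1),\qquad|d\log\ell|\le h,\qquad|dh|\le CK_x+h^2 .
\]
Since $Y\setminus S$ is connected, the assertion holds on $\{\rho\ge r_*/L\}$.

Let $t_n\le\rho(x_0)\le r_*/L$, and let $p\in S_n$ be nearest to $x_0$. Put $s_0=\rho(x_0)$. Choose gaps $s_l\in[2s_{l-1},Ls_{l-1}]$ for $l=1,\dots,J$, stopping when $s_J>r_*/L$. Choose $x_l$ with $d(p,x_l)=3s_l$. By Lemma \ref{paths}(i), there is a path $\sigma_l$ from $x_{l-1}$ to $x_l$ of length at most $As_l$ on which $\rho\ge s_l/A$.

Put $b_l=s_l\max_{\sigma_l}h$. Then $b_l=o(1)$ uniformly, so $\int_{\sigma_l}h=o(1)$. Apply Gronwall's inequality along $\sigma_l$, and Lemma \ref{decay} with the scale $t_n/(2A)$. For $l<J$ we get
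\[
b_l\le(1+o(1))\frac{s_l}{s_{l+1}}b_{l+1}+o(1)w_n(s_l)\le\tfrac23b_{l+1}+o(1)w_n(s_l).
\]
Since $\sum_lw_n(s_l)\le C$, it follows that $\sum_lb_l=o(1)$. Hence $|\log\ell(x_0)-\log\ell(x_J)|\le A\sum_lb_l=o(1)$.
\end{proof}

\begin{cor}\label{volume}
We have $v_n/\ell_n\to\vol(Y)$, and $\vol B(x,r)\asymp v_nr^3$ for all $x$ and $v_n\le r\le1$. A bounded sequence $r_n$ is a collapsing scale if and only if $r_n/v_n\to\infty$.
\end{cor}
\begin{proof}
Let $r_n$ be a collapsing scale. We claim that $\vol B(x,r_n)\asymp\ell_nr_n^3$ for all $x$. The limits at this scale are flat orbifolds with at most $N$ marked points. So by the Bishop--Gromov inequality we may move $x$ by at most $r_n$, multiply $r_n$ by a small constant, and assume that $\rho(x)\ge r_n$. Then $\ell(x)\le r_n$ for large $n$, since $\vol B(x,\ell(x))\asymp\ell(x)^4$. The claim follows from Lemma \ref{loops} and Proposition \ref{length}.

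In particular, a small neighborhood of $S_n$ has small volume compared with $\ell_n$. Outside it, the slabs in the proof of Lemma \ref{loops} compute the volume, and we get $v_n/\ell_n\to\vol(Y)$. Thus $\beta_n(r_n)\asymp v_n/r_n$ for every collapsing scale.

Suppose that $t_n/v_n\to\infty$ but $\beta_n(t_n)$ stays away from zero. Since $\beta_n(1)\le v_n$, there is $r_n\in[t_n,1]$ with $\beta_n(r_n)=(v_n/t_n)^{1/2}$. This is a collapsing scale, so $(v_n/t_n)^{1/2}\le Cv_n/t_n$, which is absurd. The volume estimate now holds for $r\ge Rv_n$ with $R$ large, and hence for $r\ge v_n$.
\end{proof}

\section{Smooth maps given by the symplectic action}\label{s4}

\begin{prop}\label{constr}
There are coframes $\bt_n$ with $g_{\bt_n}\to g_\T$, and uniformly Lipschitz smooth maps $F_n\colon X\to Y$ with $\sup d(F_n,\psi_n)\to0$, such that $F_n^*\bt_n=\pm\ba/\ell_n$ on $\{\rho\ge Cv_n\}$. With respect to $\bo_n$ and $\bt_n$,
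\[
\E(F_n)=(3+o(1))v_n,\qquad\D(F_n)\le Cv_n^4 .
\]
\end{prop}
\begin{proof}
Fix $R$ so large that Lemmas \ref{paths}, \ref{loops} and \ref{var} apply at all scales at least $Rv_n$, and that $\ell\le2\ell_n$ on $\Omega_0:=\{\rho>Rv_n\}$. Let $\Omega$ be the component of $\{\rho>ARv_n\}$ containing $o_n$. The paths in the proof of Proposition \ref{length} show that $\Omega\supset\{\rho\ge A^2Rv_n\}$. On the universal cover of the component of $\Omega_0$ containing $\Omega$, choose a sign for $\ba$ and a primitive $\mu_n$ of $\ba/\ell_n$. It is equivariant for a homomorphism
\[
m_n\colon\pi_1(\Omega_0,o_n)\to\R^3\rtimes\{\pm1\}.
\]

\emph{Step 1: small scales do not contribute to the monodromy.}
Take a loop at $o_n$ in $\{\rho\ge s\}$, where $ARv_n\le s\le r_*/L$, and a gap $r\in[2s,Ls]$. Choose one point $p$ in each cluster. Apply Lemma \ref{paths}(ii) to the finitely many arcs of the loop in $B(p,3r)$ which meet $B(p,2r)$. This moves the loop, within $\Omega_0$, into $\{\rho\ge r\}$. By repeating this, we move every loop of $\Omega$ into $\{\rho\ge r_*/L\}$.

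\emph{Step 2: the monodromy group.}
Pass to a subsequence along which $\psi_n(S_n)$ converges to a set $S\supset Q$. Put $K=Y\setminus B(S,\delta)$ with $\delta$ small. Then $\pi_1(K)=\Gamma:=\Z^3\rtimes\{\pm1\}$. Let $\pi_n\colon U_n\to K$ be the circle bundles. By Step 1, $m_n(\pi_1\Omega)=m_n(\pi_1U_n)$. Since $\ba$ is exact on solid tori, $m_n$ is trivial on the fibers. So on $\pi_1(U_n)$ it factors through $\Gamma$.

By \eqref{deck}, Lemma \ref{var} and Proposition \ref{length}, $\ba/\ell_n$ converges on the local covers to $\pm\iota_e\bo$. This is the pullback of a parallel orthonormal coframe of $(Y,g_\T)$. After normalizing $\mu_n$ at the base point, it therefore subconverges, over compact subsets of the universal cover of $K$, to an affine isometry $\Phi\colon(\R^3,g_\T)\to\R^3$. Hence $m_n(\gamma)\to\Phi\gamma\Phi^{-1}$ for each $\gamma\in\Gamma$. It follows that
\[
m_n(\gamma)=\Phi_n\gamma\Phi_n^{-1}
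\]
for affine maps $\Phi_n\to\Phi$. Indeed, the linear part of $\Phi_n$ is determined by $m_n|_{\Z^3}$, and $\Phi_n(0)$ is the fixed point of $m_n(-1)$.

Put $\bt_n:=d\Phi_n$. Then $\Phi_n^{-1}\mu_n$ descends to a smooth map $F_n\colon\Omega\to Y$ with $F_n^*\bt_n=\pm\ba/\ell_n$. For every small $\delta$, we have $d(F_n,\psi_n)\to0$ uniformly on $U_n$.

\emph{Step 3: extension to $X$.}
Take a gap $r\in[2A^2Rv_n,LA^2Rv_n]$ and one point $p$ in each cluster. By Lemma \ref{paths}(i), the image of $\{2r\le d(p,\cdot)\le4r\}$ has diameter at most $Cv_n$. So it lies in a ball $B(y,C'v_n)$ which is either Euclidean or centered at a vertex. In both cases the ball is a cone with tip $y$.

Let $\chi$ be a smooth cutoff function with $\chi=0$ near $\overline B(p,2r)$, $\chi=1$ outside $B(p,3r)$ and $|d\chi|\le C/v_n$. On $B(p,4r)$, replace $F_n$ by its dilation about $y$ by the factor $\chi$. We obtain uniformly Lipschitz smooth maps on $X$, and $\sup d(F_n,\psi_n)\to0$.

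The subsequence was used only to identify $\R^3/m_n(\pi_1\Omega)$ with $Y$. For each $n$, choose an affine identification which minimizes $|g_{\bt_n}-g_\T|+\sup d(F_n,\psi_n)$. Then the conclusions hold for the whole sequence.

\emph{Step 4: the energy.}
The function $|dF_n|^2$ is bounded and tends to $3$ on each $U_n$. Hence $\E(F_n)=(3+o(1))v_n$. The balls $B(p,4r)$ have volume at most $Cv_n^4$. Outside them, Lemma \ref{var} and \eqref{quad} give
\[
|PF_n^*\bt_n|\le Cv_n^2\rho^{-2}.
\]
Summing over dyadic annuli and using Corollary \ref{volume}, we obtain
\[
\D(F_n)\le Cv_n^4+C\sum_{l\ge0}2^{-4l}\,v_n(2^lv_n)^3\le Cv_n^4 .\qedhere
\]
\end{proof}

By construction, for $z\in\Z^3$ we have
\begin{equation}\label{period}
\ell_n\bt_n(z)=\int_{\Sigma_z}\bo_n ,
\end{equation}
where $\Sigma_z$ is the torus swept out by the shortest loops over a closed curve of class $z$. The maps $F_n$ are also approximation maps at every collapsing scale.

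\begin{prop}\label{allscales}
Let $r_n\to0$ be a collapsing scale, and rescale $X$ and $Y$ by $r_n^{-1}$ around $x_n$ and $F_n(x_n)$. Then every limit of $F_n$ is a surjective isometry. Consequently $F_n(X)$ is $Cv_n$-dense in $Y$, and
\begin{equation}\label{proper}
d(x,x')\le C\,d(F_n(x),F_n(x'))+Cv_n .
\end{equation}
\end{prop}
\begin{proof}
The domain and the target of the limit are each $\R^3$ or $\cone$. As in Step 2 above, away from $S$ the limit lifts locally to isometries. So it is induced by a Euclidean motion. It is therefore either an isometry or the quotient map $\R^3\to\cone$.

Let $d_n(t)$ be the maximum of $t^{-1}|d(F_n(x),F_n(x'))-d(x,x')|$ over $x,x'\in\overline B(x_n,t)$. It is continuous in $t$, and it tends to $0$ locally uniformly on $(0,1]$. For the quotient map, the corresponding quantity tends to $2$ as $t\to\infty$. If that map occurs as a limit, let $t_n$ be the largest $t\le1$ with $d_n(t)=1$. Then $r_n\le t_n\to0$. A limit at the scale $t_n$ is not an isometry. It is not the quotient map either, because $d_n\le1$ on $[t_n,1]$. This is a contradiction.

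If one of the last two assertions failed, we would contradict the first by rescaling with $r_n=\max_yd(y,F_n(X))$ or with $r_n=d(x,x')$, respectively.
\end{proof}

\section{Minimizers of the Dirichlet energy}\label{s5}
From now on $\E_n$, $\I_n$, $\D_n$ and the metric of $Y$ are defined by the coframe $\Lambda_n\bt_n$. Proposition \ref{constr} and \eqref{EID} give
\begin{equation}\label{upper}
\D_n(F_n)\le Cv_n(v_n^3+\epsilon_n^2),\qquad\I_n([F_n])=(3+o(1))v_n .
\end{equation}
We use $F_n$ as the approximation maps, and we pass to subsequences along which $\bt_n$ converges to a coframe $\bt$. On the limits of the local covers we then have $\iota_e\bo=\pm\bt$.

\subsection{Maps of almost minimal energy}

\begin{lem}\label{affine}
Let $r_n=1$ and $Z=Y$. Alternatively, let $r_n\to0$ be a collapsing scale, let $q\in Q$, and let $Z=\cone$ be the limit of the rescalings at $q$. Let $u_n\in W^{1,2}(X,Y)$ satisfy $\D_n(u_n)=o(v_nr_n^3)$. Suppose that the maps $u_n$ are bounded, and have energy $O(v_n/r_n)$, on bounded sets after rescaling both spaces by $r_n^{-1}$. Then a subsequence converges on the local covers, weakly in $W^{1,2}$ and strongly in $L^2$, to a map $u\colon Z\to Z$. This map is induced by $x\mapsto\lambda x+b$ for some $\lambda\in\R$ and $b\in\R^3$.
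\end{lem}
\begin{proof}
In a local cover, a small cylinder of height $c$ in the direction $e$ covers its image $(c+o(1))r_n/\ell_n$ times. So the lifts have bounded energy and subconverge. The limit is invariant under the translations along $e$, and it defines a map $u$ on $Z\setminus S$. On bounded sets, the energy of $u$ is at most the lower limit of the rescaled energies multiplied by $r_n/\ell_n$. Hence the points of $S$ are removable, and we regard $u$ as a $W^{1,2}_{\rm loc}$ map on $\R^3$.

By lower semicontinuity, $u^*\bt=\iota_W\bo$ almost everywhere on the limits of the local covers. This triple vanishes on $e$, so $W$ is parallel to $e$. Thus $du$ is almost everywhere a multiple of the identity.

For $z\in\Z^3$, consider the function $\cos(2\pi z\cdot u)$ if $Z=Y$, and $|z\cdot u|$ otherwise. Its differential is a multiple of $z\cdot dx$. So it is a $W^{1,2}_{\rm loc}$ function of one variable, and it is continuous. Finitely many of these functions embed $Z$ in a Euclidean space, so $u$ is continuous.

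Away from the preimage of the vertices, a local lift of $u$ has differential $\lambda\,{\rm id}$, and closedness forces $\lambda$ to be locally constant. If $\lambda=0$ somewhere, then $u$ is constant by connectedness. If $\lambda\neq0$ somewhere, then $u=[\lambda x+b]$ near a point. This identity continues over the connected set where $[\lambda x+b]$ is not a vertex, and so it holds everywhere.
\end{proof}

The points of $Q$ act on $Y$ by translations, which are isometries.

\begin{prop}\label{stable}
Let $u_n\in[F_n]$ be smooth maps with $\D_n(u_n)=o(v_n)$. Then
\[
\min_{q\in Q}\int_Xd(u_n+q,F_n)^2=o(v_n).
\]
\end{prop}
\begin{proof}
We have $\E_n(u_n)=(3+o(1))v_n$. Let $u=[\lambda x+b]$ be a limit given by Lemma \ref{affine}. Since $u$ is defined on $Y$, we have $\lambda\in\Z$, and $2b\in\Z^3$ if $\lambda\ne0$. Since $v_n/\ell_n\to\vol(Y)$, lower semicontinuity gives $\lambda^2\le1$. So it suffices to exclude the case in which $u$ is a constant $y_0$. Let $y^1,y^2,y^3$ be the standard coordinates of $\T$, and put $\Xi_i=dy^j\wedge dy^k$.

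\emph{Step 1: the energy does not concentrate away from $S$.}
We work on a ball in a local cover. Write $u_n^*\bt=\iota_{W_n}\bo+o(1)$ in $L^2$, and let $\mathfrak m$ be a weak limit of the measures $|W_n|^2\vol$. By Lemma \ref{alg}, $u_n^*\Xi_i$ subconverges to a current $T_i$ which is positive of type $(1,1)$ for $I_{b_i}$ and has trace measure $|b_i|\mathfrak m$. Here $b_i$ is the vector of coefficients of $\Xi_i$ in the basis $\theta_2\wedge\theta_3,\theta_3\wedge\theta_1,\theta_1\wedge\theta_2$. The vectors $b_i$ are linearly independent.

We show that $T_i$ is rectifiable, in the spirit of \cite{GMS}. Let $\phi_n=(u_n^j,u_n^k)$, a map to $T^2/\{\pm1\}$, and let $\bar y_0$ be the image of $y_0$. Fix a closed disc $O\subset T^2/\{\pm1\}$ which avoids $\bar y_0$ and the singular points. For $y\in O$, the Green function of $T^2$ gives an invariant $1$-form $\eta_y$ with $d\eta_y=\Xi_i-\frac12(\delta_y+\delta_{-y})$. After subtracting an invariant exact form, we may assume that
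\[
|\eta_y|\le C\,d(\cdot,\bar y_0)/d(\cdot,y).
\]
Fubini's theorem and the coarea formula give
\[
\int_O\|\phi_n^*\eta_y\|_{L^1}dy\le C\int d(u_n,y_0)|du_n|\to0,\qquad
\int_O{\rm Area}(\phi_n^{-1}(y))\,dy\le C .
\]
So there are regular values $y_n\in O$ whose fibers have bounded area and satisfy
\[
u_n^*\Xi_i-\tfrac12[\phi_n^{-1}(y_n)]=d\phi_n^*\eta_{y_n}\to0 .
\]
By the Federer--Fleming compactness theorem, $2T_i$ is an integer multiplicity rectifiable current.

Hence $\mathfrak m$ is a $2$-rectifiable measure, and almost all of its tangent planes are complex for both $I_{b_1}$ and $I_{b_2}$. No real $2$-plane has this property, so $\mathfrak m=0$. Therefore, for every $K=Y\setminus B(S,\delta)$,
\begin{equation}\label{noenergy}
\int_{U_n}|du_n|^2=o(v_n).
\end{equation}

\emph{Step 2: this is incompatible with the homotopy class.}
Let $\hat K\subset\T$ be the preimage of $K$, and let $\hat U_n\to\hat K$ be the pullback of $\pi_n$. Orient the fibers by the vector $e$ with $\iota_e\bo=\bt$. The covering involution of $\hat U_n$ reverses this orientation.

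The fibers have length $(1+o(1))\ell_n$. Parametrize them by $\R/\ell_n\Z$ with constant speed. Since $\nabla^2\pi_n$ is bounded, the fiber length has gradient $O(\ell_n)$. So the angle functions measured from small discs orthogonal to $e$ have bounded gradient. Patch their differentials with a fixed partition of unity on $\hat K$, and take the odd part under the involution. We get a bounded odd connection form $\vartheta_n$ with fiber integral $\ell_n$. Its curvature $d\vartheta_n$ is a bounded odd $2$-form on $\hat K$.

Take $\delta$ small, and choose a nonzero even function $\chi(y^1)\ge0$ supported in the interior of $\hat K$. The $3$-form $\chi\,dy^1\wedge d\vartheta_n$ is invariant under $-1$, which reverses the orientation of $\T$. So its integral vanishes. Hence it equals $d\xi_n$ for uniformly bounded invariant $2$-forms $\xi_n$ with compact support in the interior of $\hat K$. Then
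\[
\sigma_n:=\chi\,dy^1\wedge\vartheta_n+\xi_n
\]
descends to a bounded closed $2$-form on $X$ supported in the interior of $U_n$. The maps $u_n$, $F_n$ and $\pi_n$ are homotopic on $U_n$. Hence
\[
\Bigl|\int_X\sigma_n\wedge u_n^*\Xi_1\Bigr|=\Bigl|\int_{U_n}\sigma_n\wedge\pi_n^*\Xi_1\Bigr|=\frac{\ell_n}2\int_0^1\chi\,dy^1\asymp v_n .
\]
This contradicts \eqref{noenergy}.
\end{proof}

\subsection{Existence of minimizers}
We need a regularity estimate whose constants do not degenerate under the collapsing. We use De Giorgi's method in the form for minimizers \cite[Chapters 6 and 7]{Giu}. The larger target $\hat Y$ removes the topological obstruction to constructing comparison maps.

\begin{lem}\label{sup}
Let $y\in Y$, $a\ge0$ and $f\in W^{1,2}(X,\hat Y)$. Suppose that $f$ minimizes the energy among the maps which agree with it outside $B(x,r)$ and on $\{d(f,y)\le a\}$. Then
\[
\operatorname*{ess\,sup}_{B(x,r/2)}d(f,y)\le CM,\qquad M:=a+\Bigl(\fint_{B(x,r)}d(f,y)^2\Bigr)^{1/2},
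\]
where $C$ is independent of $n$, $x$, $r$, $y$ and $a$.
\end{lem}
\begin{proof}
Suppose first that $B(y,\delta)\subset\hat Y$ is a cone with tip $y$, and write $\tau\cdot z$ for its dilations. Let $\zeta$ be a $(C/\delta)$-Lipschitz cutoff function supported in this ball and equal to $1$ on $B(y,\delta/2)$. For $\tau\in[0,1]$ put
\[
\Psi_\tau(z):=\mathcal R\bigl(\zeta(z)(\tau\cdot z)+(1-\zeta(z))(\tau z+(1-\tau)y)\bigr),
\]
where the sums are taken in $\R^m$. Then $\Psi_1={\rm id}$, $\Psi_0=y$, and $\Psi_\tau$ is the dilation on $B(y,\delta/2)$. Moreover, $\Psi_\tau$ is $C$-Lipschitz and $|\partial_\tau\Psi_\tau(z)|\le Cd(z,y)$, with $C$ independent of $y$ and $\delta$.

Put $u=d(f,y)$ and $B_s=B(x,s)$, and let $a<t\le\delta/6$. Define $\varphi(u)=u$ for $u\le t$ and $\varphi(u)=\frac12(3t-u)_+$ for $u\ge t$. For $s<s'\le r$, let $\eta$ be a standard cutoff function for $B_s\subset B_{s'}$. We compare $f$ with
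\[
f':=\Psi_\tau(f),\qquad\tau=1-\eta+\eta\,\varphi(u)/u ,
\]
which equals $f$ on $\{u\le t\}$. Put
\[
e_t:=|du|^2\,1_{\{t<u<3t\}}+|df|^2\,1_{\{u\ge3t\}}\ \ge\ |d(u-t)_+|^2 .
\]
On $\{t<u<3t\}$, the angular part of the energy density does not increase, and the radial part becomes $|(1-\frac32\eta)du-\frac32(u-t)d\eta|^2$. On $\{u\ge3t\}$ we have $|df'|\le C|df|+C(u-t)|d\eta|$, and $f'=y$ where $\eta=1$. Thus $|df'|^2-|df|^2$ is at most $-\frac34e_t$ on $B_s$, and at most $Ce_t+C(u-t)_+^2|d\eta|^2$ on $B_{s'}\setminus B_s$. By minimality,
\[
\int_{B_s}e_t\le C\int_{B_{s'}\setminus B_s}e_t+\frac{C}{(s'-s)^2}\int_{B_{s'}}(u-t)_+^2 .
\]
Filling the hole and using the iteration lemma \cite[Lemma 6.1]{Giu}, we obtain
\[
\int_{B_s}|d(u-t)_+|^2\le\frac C{(s'-s)^2}\int_{B_{s'}}(u-t)_+^2 .
\]
Since the Ricci curvature vanishes, we have volume doubling and the Sobolev inequality \cite{SC}
\[
\Bigl(\fint_{B_r}h^4\Bigr)^{1/2}\le C\fint_{B_r}(r^2|dh|^2+h^2),\qquad h\in W^{1,2}_0(B_r),
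\]
with universal constants. De Giorgi's iteration now gives $u\le C_1M$ on $B_{r/2}$. It uses only levels $t\le C_1M$, so it is valid provided that $C_1M\le\delta/6$.

In general we may assume that $M$ is positive and small, because $\hat Y$ is bounded. If $d(y,Q)\ge6C_1M$, apply the above with $\delta=6C_1M$. Otherwise apply it to the nearest vertex, with a fixed $\delta$ and with $a+6C_1M$ in place of $a$.
\end{proof}

\begin{thm}\label{exist}
For large $n$, the infimum of $\E_n$ on $[F_n]$ is attained by a continuous $W^{1,2}$ map $f_n$ with $\sup d(f_n,F_n)\to0$. On balls of a fixed small radius, $f_n$ minimizes the energy among all $\hat Y$-valued maps with the same boundary values.
\end{thm}
\begin{proof}
Fix a small $a>0$, and then $r>0$ such that $F_n(B(x,r))\subset B(F_n(x),a)$ for all $x$ and $n$. Fix $\delta>0$ with $\delta v_n({\rm diam}\,\hat Y)^2\le a^2\vol B(x,r)$ for all $x$ and $n$. The set
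\[
\mathcal A_n:=\bigl\{f\in W^{1,2}(X,\hat Y)\ \big|\ \vol\{d(f,F_n)>a\}\le\delta v_n\bigr\}
\]
is weakly closed by Fatou's lemma. Let $f_n$ minimize the energy on it. By Proposition \ref{stable}, for large $n$ every smooth map in $[F_n]$ with energy at most $\E_n(F_n)$ has a translate in $\mathcal A_n$. Hence $\E_n(f_n)\le\inf_{[F_n]}\E_n$.

Let $y=F_n(x)$. On $B(x,r)$, the set $\{d(f_n,y)>2a\}$ is contained in $\{d(f_n,F_n)>a\}$. So any change of $f_n$ on this set stays in $\mathcal A_n$. Moreover, $\fint_{B(x,r)}d(f_n,y)^2\le5a^2$. By Lemma \ref{sup}, $d(f_n,F_n)\le Ca$ almost everywhere. As $a$ is small, $f_n$ takes values in $Y\times[0,1)$. Projection to $Y$ increases neither the energy nor the distance to $F_n$, so we may assume that $f_n$ takes values in $Y$.

Lemma \ref{dense} now gives $\E_n(f_n)=\inf_{[F_n]}\E_n$. Apply Proposition \ref{stable} to the smooth approximations of $f_n$. The translation must be trivial because $Ca$ is small, so $\int d(f_n,F_n)^2=o(v_n)$. Thus $\vol\{d(f_n,F_n)>a\}\le\delta v_n/2$ for large $n$. Any change of $f_n$ on a ball of volume at most $\delta v_n/2$ then stays in $\mathcal A_n$. This proves the last assertion. Lemma \ref{sup} now applies on all small balls with $a=0$, and it gives $\operatorname{ess\,sup}d(f_n,F_n)\to0$.

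It remains to prove continuity. Near any point $x$, the map $f_n$ takes values in a small ball of $Y$ which is a cone with some tip $y$. Varying $f_n$ by dilations about $y$ with compactly supported factors, we get
\begin{equation}\label{subh}
\Delta\,d(f_n,y)^2=2|df_n|^2
\end{equation}
weakly. The Riesz measure of a bounded subharmonic function has finite potential, so $d(x,\cdot)^{-2}|df_n|^2$ is integrable near $x$. Hence $s^2\fint_{B(x,s)}|df_n|^2\to0$ as $s\to0$. By the Poincar\'e inequality and Lemma \ref{sup}, the essential oscillation of $f_n$ on $B(x,s/2)$ tends to $0$.
\end{proof}

\section{Lower estimates on the energy}\label{s6}
\subsection{Calibrated maps}

\begin{lem}\label{killing}
Let $M$ be a connected hyper-K\"ahler $4$-manifold. Let $f$ be a nonconstant $W^{1,2}_{\rm loc}$ map with $Pf^*\bt=0$, which is either a map $M\to\cone$ or a continuous map $M\to Y$. Then $f$ is induced by a smooth map $\mu\colon\tilde M\to\R^3$ on the universal cover. In the coordinates given by $\bt$, we have $d\mu=\iota_W\bo$ for a Killing field $W$ preserving $\bo$.
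\end{lem}
\begin{proof}
Suppose that $f$ takes values in $\cone$ on some open set. By Lemma \ref{alg}, for each null vector $\nu\in\C^3$ the function $(\nu\cdot f)^2$ is weakly holomorphic for some $I_b$, and hence holomorphic. These functions determine the trace-free part of $f\otimes f$, which determines $f$ continuously. So $f$ is continuous.

Let $\mathcal Z$ be the preimage of the vertices. Locally it is the common zero set of these holomorphic functions. Its interior is therefore closed, and so it is empty. Thus $\mathcal Z$ is locally contained in a complex curve. The complement of its preimage in $\tilde M$ is connected and dense.

Off $\mathcal Z$, local lifts of $f$ are real analytic by Lemma \ref{alg}. Their differentials are closed forms $\iota_W\bo$, so $W$ preserves $\bo$ and is a Killing field. On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{Nom}. Extend one such $W$ to $\tilde M$, and extend the lift of $f$ as a primitive $\mu$ of $\iota_W\bo$. By analytic continuation, $[\mu]=f$ off $\mathcal Z$, and hence everywhere.
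\end{proof}

\begin{lem}\label{nocal}
In Lemma \ref{killing}, suppose that $f\colon M\to\cone$ is proper. Then $f$ lifts to a continuous map $M\to\R^3$.
\end{lem}
\begin{proof}
Each deck transformation sends $\mu$ to $\pm\mu$. If the assertion fails, $\mu$ descends to a proper map on a connected double cover $\hat M$. The covering involution $\tau$ has no fixed point, and it satisfies $\mu\circ\tau=-\mu$ and $\tau_*W=-W$.

The map $\mu$ is a submersion where $W\ne0$. At a zero of $W$, the derivative $\nabla W$ is a nonzero element of $\mathfrak{su}(2)$, and the quadratic part of $\mu$ has norm $c|x|^2$ with $c>0$. So the zeros are isolated, and each is isolated in its fiber. Since $\mu$ is proper, the set $\mathcal C$ of critical values is closed and discrete, and $\mu^{-1}(\mathcal C)$ is a locally finite union of points and circles.

Over the simply connected set $\R^3\setminus\mathcal C$, the map $\mu$ is thus a fiber bundle with connected total space. Its fibers are therefore connected. The preimages of small punctured balls about $0$ are then connected. The fiber $\mu^{-1}(0)$ is the decreasing intersection of their compact closures, so it is nonempty and connected. It is either a point or a circle oriented by $W$. In the second case $\tau$ reverses the circle. In both cases $\tau$ has a fixed point, a contradiction.
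\end{proof}

\subsection{The minimizers at the scale of the volume}
Put $\varrho:=d(F_n(\cdot),Q)$. By Lemma \ref{dense} and minimality,
\begin{equation}\label{Dfn}
\D_n(f_n)\le\E_n(f_n)-\I_n([F_n])\le\D_n(F_n).
\end{equation}

\begin{prop}\label{close}
Suppose that $\D_n(F_n)\le Cv_n^4$. Then there is $R$ such that $d(f_n,F_n)\le\varrho/10$ on $\{\varrho\ge Rv_n\}$ for large $n$.
\end{prop}
\begin{proof}
Let $x_n$ maximize $\varrho$ on the closed set $\{d(f_n,F_n)\ge\varrho/10\}$, and put $r_n=\varrho(x_n)$. If the set is empty, put $r_n=0$. By Theorem \ref{exist}, $r_n\to0$.

Let $q\in Q$, and let $s\ge\max\{2r_n,v_n\}$ be small. Apply the maximum principle and the Caccioppoli inequality to \eqref{subh} with $y=q$. Using \eqref{proper} and Corollary \ref{volume}, we get
\begin{equation}\label{cacc}
\sup_{F_n^{-1}B(q,s)}d(f_n,q)\le2s,\qquad\int_{F_n^{-1}B(q,s)}|df_n|^2\le Cv_ns^3 .
\end{equation}

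Suppose that $r_n/v_n\to\infty$ along a subsequence. On $\{\varrho>r_n\}$, let $w_n$ be the difference of the nearest local lifts of $f_n$ and $F_n$. It is an $\R^3$-valued section of a flat real line bundle. For a compactly supported section $\xi$, the form $\sum\omega_i\wedge\xi_j\,d\xi_k$ is single valued. So Stokes' theorem and \eqref{cal} give
\[
\int|d\xi|^2=\tfrac32\int|Pd\xi|^2 .
\]
Take $\xi=\chi(\varrho/r_n)w_n$, where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Then
\begin{equation}\label{korn}
\int_{\{\varrho\ge3r_n\}}|dw_n|^2\le C\bigl(\D_n(f_n)+\D_n(F_n)+\vol\{\varrho\le3r_n\}\bigr)\le Cv_nr_n^3 .
\end{equation}

Rescale by $r_n^{-1}$ at the vertex nearest to $F_n(x_n)$. By \eqref{Dfn} and \eqref{cacc}, Lemma \ref{affine} applies to $f_n$. The limit $[\lambda x+b]$ is within $|x|/10$ of $[x]$ for $|x|>1$. So we may assume that $\lambda>0$, and then $b=0$ because the map is even. By \eqref{korn}, the function $(\lambda-1)x$ has finite energy on $\{|x|>3\}$. Hence $\lambda=1$.

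Thus the rescaled maps $f_n$ and $F_n$ have the same limit in $L^2$. Lemma \ref{sup}, applied on the balls $B(x_n,\delta r_n)$ with $\delta$ arbitrarily small, gives $d(f_n(x_n),F_n(x_n))=o(r_n)$. This contradicts the choice of $x_n$.
\end{proof}

\begin{thm}\label{lower}
Suppose that $\D_n(F_n)\le Cv_n^4$ and $|\Rm_{g_n}|\le Cv_n^{-2}$. Then there is $c>0$ such that $\D_n(f_n)\ge cv_n^4$ for large $n$.
\end{thm}
\begin{proof}
Suppose that $\D_n(f_n)=o(v_n^4)$ along a subsequence. Fix $q\in Q$. By Proposition \ref{allscales}, there are points $p_n$ with $d(F_n(p_n),q)\le Cv_n$. The manifolds $(X,v_n^{-2}g_n,p_n)$ have bounded curvature, and they are noncollapsed by Corollary \ref{volume}. So they subconverge smoothly to a complete hyper-K\"ahler manifold $M$.

Rescale $Y$ by $v_n^{-1}$ at $q$. Then $F_n$ subconverges locally uniformly to a map $F\colon M\to\cone$, which is proper by \eqref{proper}. By Proposition \ref{close} and \eqref{cacc}, $f_n$ subconverges weakly in $W^{1,2}_{\rm loc}$ to a map $f$ with $d(f,F)\le|F|/10$ on $\{|F|>R\}$. The rescaling multiplies $\D_n$ by $v_n^{-4}$, so $Pf^*\bt=0$. By Lemma \ref{killing}, $f$ is continuous, and it is proper because $F$ is. By Lemma \ref{nocal}, $f$ lifts to $\R^3$.

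On the other hand, take $R'>2R$ large. By Proposition \ref{allscales} and Theorem \ref{SZthm}(iii), for large $n$ there is a loop in $\{R'v_n\le d(F_n,q)\le3R'v_n\}$ whose image under $F_n$ is not contractible in $(\R^3\setminus\{0\})/\{\pm1\}$. For one large $n$, regard it as a loop in $M$. Its images under $F_n$, $F$ and $f$ are homotopic in this punctured cone. So $f$ does not lift to $\R^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from \eqref{EID} and \eqref{upper}. Assertion (ii) is Theorem \ref{exist}; off $f_n^{-1}(Q)$, the local lifts of $f_n$ minimize the energy and are therefore harmonic.

Put $G_n:=\E_n(f_n)-\I_n([F_n])$. If $G_n=0$, then $\D_n(f_n)=0$. Since $X$ is simply connected, Lemma \ref{killing} lifts $f_n$ to a map $\mu\colon X\to\R^3$. The functions $\nu\cdot\mu$ are holomorphic on a compact manifold, so $\mu$ is constant. This is absurd, and hence $G_n>0$.

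For the last assertion, consider the matrix with entries $\int\omega_l\wedge f^*(\theta_j\wedge\theta_k)$. It is a homotopy invariant \cite[Theorem 4.3]{Hat}. By Lemma \ref{alg} and the Cauchy--Schwarz inequality, it differs from the scalar matrix $\E(f)/3$ by at most $C(\E(f)\D(f))^{1/2}$. Apply this to $F_n$ with the coframe $\bt_n$, and to the smooth approximations of $f_n$ with the coframe $\Lambda_n\bt_n$. The two matrices differ by multiplication by the cofactor matrix of $\Lambda_n$. Therefore
\[
\epsilon_n^2\le C(v_n^3+G_n/v_n).
\]
Suppose that $G_n=o(v_n^4+v_n\epsilon_n^2)$ along a subsequence. Then $\epsilon_n^2\le Cv_n^3$. Hence $\D_n(F_n)\le Cv_n^4$ by \eqref{upper}, and $\D_n(f_n)\le G_n=o(v_n^4)$. Under the curvature assumption, this contradicts Theorem \ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor fos}]
We use the following facts from \cite{Fos}, in the form recorded in \cite[Theorem 3.3 and its proof]{Hat}. The hyper-K\"ahler triple is $(1+\zeta_\varepsilon)\bo_\varepsilon+d\boldsymbol a_\varepsilon$, where $\zeta_\varepsilon$ is a constant matrix of norm $O(\varepsilon^{17/10})$. The closed triple $\bo_\varepsilon$ is glued from fixed smooth ALF spaces scaled by $\varepsilon$ and a Gibbons--Hawking triple $\varepsilon\theta_i\wedge\vartheta+(1+\varepsilon h)\theta_j\wedge\theta_k$. Here $\bt$ is the fixed coframe defining $\I_\varepsilon$, and $\vartheta$ is a connection form. The metric of $\bo_\varepsilon$ is $(1+O(\varepsilon^{11/10}))$-bi-Lipschitz to $g_\varepsilon$.

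It follows that the volume is comparable to $\varepsilon$. Also, for small $c$, all balls of radius $c\varepsilon$ have almost Euclidean volume. So $|\Rm_{g_\varepsilon}|\le C\varepsilon^{-2}$ by Anderson's regularity theorem \cite{And}.

Take any sequence $\varepsilon\to0$, and apply Theorem \ref{main} with $\psi_n=F_\varepsilon$. The maps $F_n$ and $F_\varepsilon$ are uniformly close, so they are homotopic. The torus $\Sigma_z$ in \eqref{period} is homologous to the union of the Gibbons--Hawking fibers over a closed curve of class $z$. On this union, $\bo_\varepsilon$ has periods $\pm2\pi\varepsilon\bt(z)$. Thus $\bt_n$ is a scalar multiple of $(1+\zeta_\varepsilon)\bt$. After changing the sign of $\bt_n$ if necessary, we have $\bt=\Lambda_n\bt_n$, where $\Lambda_n$ tends to the identity and $\epsilon_n^2=O(\varepsilon^{17/5})=o(\varepsilon^3)$. The corollary follows from Theorem \ref{main}.
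\end{proof}

\begin{rem}\label{kummer}
No lower bound in terms of the volume holds for all sequences. Fix $l>0$, and let Kummer metrics converge to the flat orbifold $(\T\times\R/l\Z)/\{\pm1\}$. The projection to $Y$ satisfies $Pf^*\bt=0$. Cutting it off near the sixteen singular points, as in Step 3 of Proposition \ref{constr}, gives smooth maps on $X$ with $\D\to0$. Letting $l\to0$ along a diagonal sequence, we can make $\E/\I-1$ tend to zero as fast as we like in terms of the volume.
\end{rem}

\begin{rem}
The minimizers $f_n$ are not smooth on all of $X$. Otherwise the Bochner formula would make $f_n^*\bt_n$ parallel up to sign, which is impossible for holonomy $SU(2)$. So the infimum is not attained among smooth maps, and the larger class in Theorem \ref{main}(ii) is necessary.
\end{rem}

\end{document}
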